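\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,microtype}
\usepackage[square]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\med}{med}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}

\title{Simple Proofs for Moving Phantom Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of combining $n$ proposed divisions of a budget over $m$ alternatives into one division, when voters judge the result by its $\ell_1$ distance from their own. \citet{FPPV21} introduced moving phantom mechanisms for this problem and proved two central theorems: all of these mechanisms are incentive compatible, and for $m \ge n^2$ only the utilitarian one is Pareto optimal. We give simpler, self-contained proofs of both. The first follows from comparing the truthful and the manipulated outcome one coordinate at a time. The second follows from a single construction, in which every voter's proposal differs from the outcome by one transfer. The construction needs only $m \ge n+1$ alternatives, a bound that we show to be optimal up to a factor of two.
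\end{abstract}

\section{Introduction}

Suppose that a town asks each resident how its budget should be split among schools, roads, and parks. Averaging the answers would reward exaggeration. Taking the median answer for each alternative avoids this problem, but the medians need not add up to the budget. \citet{FPPV21} found a way to repair the median. They add artificial \emph{phantom} reports, which start at 0 and rise until the medians have the right sum. Every schedule for raising the phantoms defines a \emph{moving phantom mechanism}.

Their main theorem states that every such mechanism is incentive compatible under $\ell_1$ preferences. The difficulty is that a lie changes both the liar's entry and the point at which the phantoms stop. The original proof applies these two changes in turn, passing through an auxiliary vector that need not be a division. It computes the liar's loss in the first step, computes the distance traveled in the second, and combines the two with the triangle inequality.

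We show that none of this accounting is needed. A voter's disutility is twice the total shortfall on the alternatives she considers underfunded. It is also twice the total excess on those she considers overfunded. If her lie stops the phantoms earlier, no shortfall shrinks. If it stops them later, no excess shrinks. Section~\ref{sec:ic} states this argument formally.

The other general theorem of \citeauthor{FPPV21} says that, for $m \ge n^2$, the only Pareto-optimal moving phantom mechanism is the one that maximizes utilitarian welfare. Its proof takes several pages. It handles the two outer phantoms separately, and then builds two cyclically symmetric profiles on $n^2$ alternatives, according to whether a certain phantom lies below $1/(n(n-1))$. In Section~\ref{sec:po} we treat all phantoms with one construction. We choose the outcome first and place the voters around it, so that the proposal of one voter is a Pareto improvement. This requires only $n+1$ alternatives.

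\paragraph{Related Work}
Phantom medians go back to \citet{Moul80}. \citet{LNP08} and \citet{GKSA19} proved that welfare maximization, with suitable tie-breaking, is incentive compatible in our setting. Moving phantom mechanisms have been used to approximate the mean \citep{CCP22,FS23} and to obtain high welfare subject to proportionality \citep{CFSU26}, and \citet{BFSU24} found incentive-compatible mechanisms outside the class. \citet{BGSS24} showed that, for $n,m \ge 3$, no mechanism is incentive compatible, Pareto optimal, and proportional. This strengthens a corollary of the uniqueness theorem, though not the theorem itself. \citet{ST26} survey the area.

Closest to our first proof is the incentive compatibility theorem of \citet{SSU25} for an integral version of moving phantoms, whose proof they describe as closely following the original one. We are not aware of a different proof of either of the two theorems.

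Several of our ingredients are known. The one-sided formula for $\ell_1$ distance underlies the overlap utilities of \citet{GKSA19} and appears in \citet[Section~2]{FPPV21}. \citeauthor{FPPV21} split cases by stopping time in their proof of monotonicity, and a similar split is familiar from the uniform rule of \citet{Spru91}. Describing a phantom median by the numbers of voters on either side of it, as in Lemma~\ref{lem:count}, is standard \citep{Moul80,BGS93}. Finally, \citet{EGLST23} use a three-alternative profile in which one voter's proposal dominates a given division to separate Pareto optimality from range respect.

\section{Preliminaries}

There are $n \ge 1$ voters and $m \ge 2$ alternatives, indexed by $[n]=\{1,\dots,n\}$ and $[m]$. A \emph{division} is a vector in $[0,1]^m$ whose entries sum to 1, and $\be_j$ is the division that gives everything to alternative $j$. A voter with ideal division $\bp$ has disutility $d(\bp,\bq)=\sum_j |p_j-q_j|$ for the division $\bq$. Write $z^+=\max\{z,0\}$. Since the differences $p_j-q_j$ sum to zero,
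\begin{equation}
\label{eq:onesided}
d(\bp,\bq) \;=\; 2\sum_{j \in [m]} (p_j-q_j)^+ \;=\; 2\sum_{j \in [m]} (q_j-p_j)^+ .
\end{equation}
A \emph{profile} $\bP=(\bp_1,\dots,\bp_n)$ lists one division per voter, and a \emph{mechanism} $\A$ maps profiles to divisions.

\begin{definition}
A mechanism $\A$ is \emph{incentive compatible} if $d(\bp_i,\A(\bP)) \le d(\bp_i,\A(\bP'))$ whenever the profile $\bP'$ differs from $\bP=(\bp_1,\dots,\bp_n)$ only in the report of voter $i$.
\end{definition}

\begin{definition}
A division $\bx$ \emph{dominates} a division $\bq$ at $\bP$ if $d(\bp_i,\bx) \le d(\bp_i,\bq)$ for all $i$, with strict inequality for some $i$. A mechanism $\A$ is \emph{Pareto optimal for $m$ alternatives} if $\A(\bP)$ is undominated at every profile $\bP$ on $m$ alternatives.
\end{definition}

\begin{definition}[\citealp{FPPV21}]
A \emph{phantom system} $\F$ consists of continuous, weakly increasing functions $f_0 \ge f_1 \ge \dots \ge f_n$ from $[0,1]$ to $[0,1]$, with $f_k(0)=0$ and $f_k(1)=1$. Its \emph{snapshot} at time $t$ is $\F(t)=(f_0(t),\dots,f_n(t))$. A profile $\bP$ \emph{normalizes} at time $t$ if the medians
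\[
\med\bigl(\F(t),p_{1,j},\dots,p_{n,j}\bigr), \qquad j \in [m],
\]
sum to 1. The \emph{moving phantom mechanism} $\A^\F$ returns the vector of medians at such a time.
\end{definition}

Each median is continuous and weakly increasing in $t$, and runs from 0 to 1. So every profile normalizes at some time, and all such times give the same output. A phantom system is tied to $n$, but it defines a mechanism for every $m$.

Our proofs rest on the following description of the median of a list of $2n+1$ numbers:
\begin{equation}
\label{eq:median}
\begin{aligned}
\text{the median is at most } z &\iff \text{at most $n$ entries are greater than } z,\\
\text{the median is at least } z &\iff \text{at most $n$ entries are less than } z.
\end{aligned}
\end{equation}

\section{Incentive Compatibility of Moving Phantom Mechanisms}
\label{sec:ic}

A voter whose report is already above a median cannot raise that median, unless the phantoms rise too. By \eqref{eq:onesided}, this observation and its mirror image are all that we need.

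\begin{theorem}[\citealp{FPPV21}]
\label{thm:ic}
For every phantom system $\F$, the mechanism $\A^\F$ is incentive compatible.
\end{theorem}

\begin{proof}
Fix a voter with ideal division $\bp$, and fix the other reports. Suppose that reporting $\bp$ yields the outcome $\bq$ at time $t$, and that some other report yields $\bq'$ at time $t'$.

Let $t' \le t$, and consider an alternative $j$ with $p_j>q_j$. In the truthful list for $j$, at most $n$ entries are greater than $q_j$, and the voter's entry is one of them. In passing to the manipulated list, no other entry increases. So there are still at most $n$ entries greater than $q_j$, and $q'_j \le q_j$ by \eqref{eq:median}. Hence $(p_j-q'_j)^+ \ge (p_j-q_j)^+$. This inequality is trivial when $p_j \le q_j$, so summing over all $j$ gives $d(\bp,\bq') \ge d(\bp,\bq)$ by \eqref{eq:onesided}.

If $t' \ge t$, counting the entries less than $q_j$ shows in the same way that $q'_j \ge q_j$ whenever $p_j<q_j$. The second sum in \eqref{eq:onesided} then gives $d(\bp,\bq') \ge d(\bp,\bq)$.
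\end{proof}

The proof uses only that phantoms never move down and that reports and outcomes have the same total. It therefore applies unchanged when each alternative has its own phantoms and when time and money are discrete, as in the mechanisms of \citet{SSU25}.

\section{Pareto Optimality and the Utilitarian Mechanism}
\label{sec:po}

The \emph{utilitarian} phantom system $\F^*$ raises the phantoms one at a time:
\[
f^*_k(t)=\min\bigl\{1,\,((n+1)t-k)^+\bigr\}, \qquad k=0,\dots,n.
\]
Its snapshots are exactly the vectors $(1,\dots,1,z,0,\dots,0)$ with $z \in [0,1]$, where either run may be empty. To show that no other mechanism in the class is Pareto optimal, we will build profiles with a prescribed outcome. The following lemma lets us check the outcome by counting voters.

\begin{lemma}
\label{lem:count}
Given a profile $\bP$ and a vector $\bq \in [0,1]^m$, let $a_j=|\{i: p_{i,j}>q_j\}|$ and $b_j=|\{i : p_{i,j}<q_j\}|$ be the numbers of voters above and below $q_j$. Then $q_j=\med(\F(t),p_{1,j},\dots,p_{n,j})$ if and only if
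\[
f_{n-a_j}(t) \;\le\; q_j \;\le\; f_{b_j}(t).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:median}, $q_j$ is the median if and only if at most $n-a_j$ phantoms are greater than $q_j$ and at most $n-b_j$ phantoms are less than $q_j$. As $f_0 \ge \dots \ge f_n$, these are the two stated inequalities.
\end{proof}

\subsection{Proving Uniqueness}

We first illustrate the construction on a small instance.

\begin{example}
Let $n=3$ and $m=4$, and suppose that $\F$ has the snapshot $(0.6,0.4,0.2,0)$. Start from a division $\bq$ made of phantom positions, and let each voter move $0.2$ from one alternative to another:
\[
\begin{array}{c|cccc}
\bq & 0.2 & 0.2 & 0.2 & 0.4\\ \hline
\bp_1 & 0.4 & 0 & 0.2 & 0.4\\
\bp_2 & 0.2 & 0 & 0.2 & 0.6\\
\bp_3 & 0.2 & 0.2 & 0 & 0.6
\end{array}
\]
No change has enough support to move a median, so the outcome is $\bq$. Voter 2 takes money from the same alternative as voter 1, and gives it to the same alternative as voter 3. Both are therefore indifferent between $\bq$ and $\bp_2$, and so $\bp_2$ dominates $\bq$.
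\end{example}

In general, we use $k$ voters of the first kind and $n-k-1$ of the third. Pareto optimality then forces the amount moved, which is the position of phantom $k+1$, to be zero.

\begin{theorem}
\label{thm:po}
If $\A^\F$ is Pareto optimal for some number $m \ge n+1$ of alternatives, then $\A^\F(\bP)=\A^{\F^*}(\bP)$ for every profile $\bP$, on any number of alternatives.
\end{theorem}

Since $m \ge 2$, the hypothesis $m \ge n^2$ of \citet[Section~6.1]{FPPV21} implies $m \ge n+1$. So Theorem~\ref{thm:po} contains their uniqueness theorem.

\begin{proof}
\emph{Part 1: locating the phantoms.}
Fix $k \in \{0,\dots,n-1\}$. By the intermediate value theorem, there is a time $t_k$ at which the vector $\bq$ in the following table sums to 1. (The last two columns are explained below.)
\begin{center}
\begin{tabular}{cccc}
\toprule
alternative & $q_j$ & $a_j$ & $b_j$\\
\midrule
$j \le k$ & $f_{n-1}(t_k)$ & $1$ & $0$\\
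$k<j<m$ & $f_{k+1}(t_k)$ & $0$ & at most $k+1$\\
$j=m$ & $f_k(t_k)$ & $n-k$ & $0$\\
\bottomrule
\end{tabular}
\end{center}
Let $\eps=f_{k+1}(t_k)$, and suppose that $\eps>0$. Consider the profile $\bP$ with
\[
\bp_i=
\begin{cases}
\bq+\eps(\be_i-\be_{k+1}) & \text{if } i \le k,\\
\bq+\eps(\be_m-\be_i) & \text{if } i>k.
\end{cases}
\]
Since $n<m$, we subtract $\eps$ only from coordinates in the middle row of the table, which equal $\eps$. So the reports are divisions. The numbers of voters above and below each $q_j$ are as listed, and every row satisfies $f_{n-a_j}(t_k) \le q_j \le f_{b_j}(t_k)$. Hence $\A^\F(\bP)=\bq$ by Lemma~\ref{lem:count}.

Every voter is at distance $2\eps$ from $\bq$. Every voter $i \ne k+1$ is also at distance $2\eps$ from $\bp_{k+1}$, because $\bp_i-\bp_{k+1}$ is $\eps(\be_i-\be_m)$ or $\eps(\be_{k+1}-\be_i)$. So $\bp_{k+1}$ dominates $\bq$, a contradiction.

Thus $f_{k+1}(t_k)=0$. If $k \le n-2$, then $f_{n-1}(t_k)=0$ as well, and so $f_k(t_k)=q_m=1$. If $k=n-1$, the budget is shared equally by the $n$ alternatives in the first and last rows. Writing $\tau=t_{n-1}$, we get $f_{n-1}(\tau)=1/n$ and $f_n(\tau)=0$.

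\medskip
\emph{Part 2: comparing the mechanisms.}
Let $t \le \tau$. For each $k \le n-2$, we have $f_{k+1}(t)=0$ if $t \le t_k$, and $f_k(t)=1$ if $t \ge t_k$. Also $f_n(t)=0$. So every phantom that is below 1 is followed only by zeros, and $\F(t)$ is a snapshot of $\F^*$. The two mechanisms therefore agree on every profile that normalizes by time $\tau$.

It remains to see that every profile does so.\footnote{This step is a counting version of the market argument in \citet[Section~5.1]{FPPV21}.} Since $\F(\tau)=(1,\dots,1,1/n,0)$, we have $f_{n-a}(\tau) \ge a/n$ for $a=0,\dots,n$. Suppose that the medians $q_j$ of some profile at time $\tau$ sum to less than 1. Then each voter is above some $q_j$, so $\sum_j a_j \ge n$. Lemma~\ref{lem:count} now gives $\sum_j q_j \ge \sum_j a_j/n \ge 1$, a contradiction.
\end{proof}

\subsection{Maximizing Welfare}

The converse of Theorem~\ref{thm:po} also follows quickly from Lemma~\ref{lem:count}.

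\begin{theorem}[\citealp{FPPV21}]
\label{thm:welfare}
For every profile $\bP$, the division $\A^{\F^*}(\bP)$ minimizes $\sum_i d(\bp_i,\bx)$ over all divisions $\bx$. In particular, $\A^{\F^*}$ is Pareto optimal for every $m$.
\end{theorem}

\begin{proof}
Let $\bq=\A^{\F^*}(\bP)$ be reached at time $t$. Choose $k \in \{0,\dots,n\}$ such that $f^*_h(t)=1$ for $h<k$ and $f^*_h(t)=0$ for $h>k$. If $a_j>n-k$, then Lemma~\ref{lem:count} gives $q_j=1$, which no report exceeds. So $a_j \le n-k$, and symmetrically $b_j \le k$. For every division $\bx$ and every $j$, it follows that
\[
\sum_{i \in [n]} \bigl(|p_{i,j}-x_j|-|p_{i,j}-q_j|\bigr) \;\ge\; (2k-n)(x_j-q_j).
\]
Indeed, the left side is at least $(n-2a_j)(x_j-q_j)$ if $x_j \ge q_j$, and at least $(n-2b_j)(q_j-x_j)$ otherwise. Summing over $j$ makes the right side zero.
\end{proof}

\subsection{Bounding the Number of Alternatives}

Finally, we show that Theorem~\ref{thm:po} becomes false if $n+1$ is replaced by $(n+1)/2$.

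\begin{proposition}
\label{prop:lower}
If $n=2m-1$, then some moving phantom mechanism is Pareto optimal for $m$ alternatives and differs from $\A^{\F^*}$ at a profile on $m$ alternatives.
\end{proposition}

\begin{proof}
Note that $n \ge 3$. Define $\G$ by $g_{n-1}=f^*_{n-2}$ and $g_k=f^*_k$ for $k \ne n-1$, so that phantoms $n-2$ and $n-1$ travel together. Let $\bq=\A^\G(\bP)$ be reached at time $t$. If $g_{n-2}(t)=0$, then $\G(t)=\F^*(t)$, and $\bq$ is undominated by Theorem~\ref{thm:welfare}.

Otherwise $g_{n-3}(t)=1$, and Lemma~\ref{lem:count} gives $a_j \le 2$ for all $j$. Take any division $\bx \ne \bq$, and choose $h$ with $x_h<q_h$. Since $\sum_{j \ne h} a_j \le 2(m-1)<n$, some voter $i$ has $p_{i,j} \le q_j$ for all $j \ne h$, and hence $p_{i,h} \ge q_h$. By \eqref{eq:onesided},
\[
d(\bp_i,\bq)=2(p_{i,h}-q_h)<2(p_{i,h}-x_h) \le d(\bp_i,\bx),
\]
so $\bx$ does not dominate $\bq$.

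To see that the mechanisms differ, let two voters report $\be_j$ for each $j<m$, and let one voter report $\be_m$. The median is then phantom $n-2$ on each $j<m$, and phantom $n-1$ on alternative $m$. So $\A^\G$ returns the uniform division. The mechanism $\A^{\F^*}$ does not, because no two phantoms of $\F^*$ are at $1/m$ at the same time.
\end{proof}

\section{Conclusion}

We derived the incentive compatibility of moving phantom mechanisms, and the characterization of the Pareto-optimal one, by counting the entries on each side of a median. The characterization holds for all $m \ge n+1$ and fails at $m=(n+1)/2$ for odd $n \ge 3$. We leave open where between these two bounds the exact threshold lies.

\end{document}
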